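\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,a4wide}

\title{A Short Proof of the Spectral Theorem for Transverse Laplacians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem*{thmA}{Theorem~\ref{thm-main}}
\newtheorem*{thmB}{Theorems~\ref{thm-weyl} and~\ref{thm-seeley}}
\theoremstyle{definition}
\newtheorem{defini}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}

\newcommand{\Bb}{\mathcal B}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Nn}{\mathcal N}
\newcommand{\Vv}{\mathcal V}
\newcommand{\RM}{\mathbb R}
\newcommand{\CM}{\mathbb C}
\newcommand{\Pb}{\Pi^{\mathrm{br}}}
\newcommand{\ext}{\mathrm{ext}_1}
\newcommand{\sca}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\TR}{Tr}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}
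\DeclareMathOperator{\Card}{Card}
\DeclareMathOperator{\Span}{span}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Julien and Savinien found all the eigenvalues and eigenfunctions of the
Pearson--Bellissard Laplacians on the path space of a weighted Bratteli diagram.
We give a short proof of their theorem, starting from the definition of the
Dirichlet form. It rests on one observation: the integral over
$B\times B^c$ which gives the energy of a cylinder $B$ can be extended to
$B\times\partial\Bb$ without changing its value, and the variables then separate.
Closability, self-adjointness and pure point spectrum come out of the proof.
We also deduce the Weyl and Seeley estimates for substitution tilings.
\end{abstract}

\tableofcontents

\section{Introduction and summary of the results}

In \cite{PB09}, Pearson and Bellissard attached to an ultrametric Cantor set a
family of spectral triples, and obtained by averaging over this family an analogue
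$\Delta_s$ of the Laplace--Beltrami operator. Julien and Savinien \cite{JS11}
carried the construction over to Bratteli diagrams, with the transversals of
substitution tilings in view. Their main theorem \cite[Theorem~4.3]{JS11}
diagonalizes $\Delta_s$. Its proof takes from \cite{PB09} the closability of the
form, the pure point nature of the spectrum, and an expansion of
$\Delta_s\chi_\gamma$ along the prefixes of the path $\gamma$. It then subtracts
two such expansions and counts dimensions.

Operators of this kind have a history outside noncommutative geometry, for which we
refer to Woess \cite{Woe26}, and it offers two other routes to the theorem.
The first is that of Khrennikov and Kozyrev \cite{KK05,Koz04}, who treat integral
operators whose kernel depends on the smallest ball containing $x$ and $y$.
In \cite[Theorem~19]{Koz04} the operator is applied to a wavelet. The argument
distinguishes two positions of $x$, splits the integral in $y$ into three regions,
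and evaluates one of them subball by subball. Completeness is a separate
computation with Parseval's identity.

The second route goes through the hierarchical Laplacians of Bendikov, Grigor'yan,
Krupski, Pittet and Woess \cite{BGPW14,BK14}, which are sums over balls of averaging
operators with positive coefficients. In \cite{BK14} such a sum is evaluated on the
normalized indicator of a ball, by sorting its terms according to the three
possible relative positions of two balls. To use this for $\Delta_s$ one must first
rewrite the operator by a summation by parts, and allow coefficients of both signs.
Related jump forms on Cantor sets were studied by Kigami \cite{Kig10}, who discusses
their link with \cite{PB09}, and recently by Trevi\~no \cite{Tre25}.

In this article we work with the form instead of the operator, and test it against a
single cylinder. The computation has no cases and no sum over prefixes or balls, and
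it uses no result of the papers above.

\subsection*{Results of the Paper}

Let $\partial\Bb$ be the space of infinite paths of a weighted Bratteli diagram, and
$\mu$ a probability measure on it with full support, for instance the Dixmier
measure used in \cite{JS11}. For a finite path $\gamma$, let $h_\gamma$ be the
indicator of its cylinder divided by the measure of that cylinder. We write $\wedge$
for the longest common prefix, and $G_s$ for the normalizing constants
\eqref{eq-G} of the construction.

\begin{thmA}
The space $L^2(\partial\Bb,\mu)$ is the orthogonal sum of the constants and of the
spaces $E_\gamma=\Span\{h_{\gamma e}-h_{\gamma e'}\}$, where $\gamma$ runs over the
paths with at least two one-edge extensions. For every $s\in\RM$, the operator
$\Delta_s$ vanishes on the constants and acts on $E_\gamma$ as the scalar
\[
\lambda_\gamma=-\int_{\partial\Bb}\frac{d\mu(y)}{G_s(\gamma\wedge y)}\,.
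\]
\end{thmA}

The heart of the proof is the following. The energy of a cylinder $B=[\gamma e]$
against a function $f$ is an integral of $f(x)-f(y)$ over $x\in B$, $y\notin B$.
On that set the kernel is a function of $y$ alone, and this function is constant on
$B$. By antisymmetry the restriction $y\notin B$ can therefore be dropped, and what
remains is a difference of two products (Lemma~\ref{lem-cut}).

This derivation is the contribution of the paper, and we have not met it elsewhere.
The identity it proves is a compact weak form of the Pearson--Bellissard expansion.
Subtracting the identities of two sibling cylinders is the idea of \cite{JS11}.
The integral for $\lambda_\gamma$ occurs, in two pieces, in Kozyrev's proof, and the
decomposition of $L^2$ is the classical one of Haar.

For completeness we also derive the two asymptotic results of \cite{JS11}, without
using Cuntz--Krieger algebras.

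\begin{thmB}
For the diagram of a substitution tiling of $\RM^d$ and $s<d+2$, put
$\delta=d/(d+2-s)$. The number of eigenvalues of modulus at most $\lambda$ is
comparable to $\lambda^\delta$ as $\lambda\to\infty$, and $\TR(e^{t\Delta_s})$ is
comparable to $t^{-\delta}$ as $t\downarrow0$.
\end{thmB}

Sections~\ref{sect-diag} and~\ref{sect-ST} contain only definitions. The whole proof
of the main theorem is in Section~\ref{sect-LB}.

\section{Weighted Bratteli diagrams}
\label{sect-diag}

\begin{defini}
A \emph{Bratteli diagram} $\Bb$ consists of finite sets of vertices
$\Vv_0=\{\circ\},\Vv_1,\Vv_2,\dots$ and, for each $n$, finitely many edges from
$\Vv_n$ to $\Vv_{n+1}$. Every vertex emits an edge, and every vertex other than the
root $\circ$ receives one. A \emph{weight} is a positive function $w$ on the
vertices, with $w(\circ)=1$, which decreases strictly along edges and satisfies
$\max_{\Vv_n}w\to0$.
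\end{defini}

All paths start at the root. We write $\Pi_n$ for the set of paths of length $n$,
$\Pi=\bigcup_{n\ge0}\Pi_n$, and $\partial\Bb$ for the set of infinite paths. The empty
path is also denoted $\circ$. A path $\gamma\in\Pi$ has a length $|\gamma|$, prefixes
$\gamma_k$ of length $k\le|\gamma|$, and a weight $w(\gamma)$, which is that of its
last vertex. Its \emph{cylinder} $[\gamma]\subset\partial\Bb$ is the set of its
infinite extensions, and $\chi_\gamma$ is the indicator of $[\gamma]$.
If no cylinder is a single point, $d_w(x,y)=w(x\wedge y)$ for $x\neq y$ makes
$\partial\Bb$ an ultrametric Cantor set.

Let $n_\gamma$ be the number of edges $e$ that extend $\gamma$ to a path $\gamma e$,
and $\ext(\gamma)$ the set of ordered pairs of distinct such edges. We call $\gamma$
\emph{branching} if $n_\gamma\ge2$, and write $\Pb$ for the set of branching paths.
For $\gamma\in\Pb$ we have $\diam[\gamma]=w(\gamma)$, and this diameter is attained
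exactly on
\[
S_\gamma=\{(x,y): x\wedge y=\gamma\}
=\bigsqcup_{(e,e')\in\ext(\gamma)}[\gamma e]\times[\gamma e'] .
\]
The sets $S_\gamma$, $\gamma\in\Pb$, partition the complement of the diagonal in
$\partial\Bb\times\partial\Bb$.

Functions are real valued; the complex case follows by complexification. We put
$\Ff_n=\Span\{\chi_\gamma:\gamma\in\Pi_n\}$. These spaces increase, and their union
$\Ff$ is the space of locally constant functions. It is dense in $L^2$ for any Borel
probability measure, since the cylinders generate the Borel sets.

\section{Spectral triple and measure}
\label{sect-ST}

\subsection{Spectral triple}

A \emph{choice function} $\tau$ selects a pair
$(\tau_+(\gamma),\tau_-(\gamma))\in S_\gamma$ for each $\gamma\in\Pb$. On
$\ell^2(\Pb)\otimes\CM^2$, the Dirac operator and the representation attached to
$\tau$ are
\[
D=\bigoplus_{\gamma\in\Pb}\frac1{w(\gamma)}
\begin{pmatrix}0&1\\1&0\end{pmatrix},
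\qquad
\pi_\tau(f)=\bigoplus_{\gamma\in\Pb}
\diag\bigl(f(\tau_+(\gamma)),f(\tau_-(\gamma))\bigr).
\]

\subsection{The measures on paths and on choices}

Let $\zeta_\gamma(\sigma)$ be the sum of $w(\eta)^\sigma$ over the finite paths
$\eta$ with prefix $\gamma$, and $s_0$ the abscissa of convergence of $\zeta_\circ$.
The measure used in \cite{JS11} is the \emph{Dixmier measure}
\begin{equation}\label{eq-dix}
\mu[\gamma]=\lim_{\sigma\downarrow s_0}\zeta_\gamma(\sigma)/\zeta_\circ(\sigma).
\end{equation}
The statement of their theorem presupposes that it exists and charges every cylinder.
Until Section~\ref{sect-stat}, $\mu$ is \emph{any} Borel probability measure with
$\mu[\gamma]>0$ for all $\gamma$, and $\sca{\cdot}{\cdot}$ is the inner product of
$L^2(\partial\Bb,\mu)$.

As in \cite{PB09}, the measure $\nu$ on choice functions is the product, over
$\gamma\in\Pb$, of the normalized restrictions of $\mu\otimes\mu$ to $S_\gamma$.
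For $s\in\RM$ and $\gamma\in\Pb$ we set
\begin{equation}\label{eq-G}
G_s(\gamma)=\tfrac12\,w(\gamma)^{2-s}\,(\mu\otimes\mu)(S_\gamma)
=\tfrac12\diam[\gamma]^{2-s}\sum_{(e,e')\in\ext(\gamma)}\mu[\gamma e]\,\mu[\gamma e']>0 .
\end{equation}

\begin{rem}
Non-branching paths are left out of the Hilbert space, as they are from the reduced
tree of \cite{PB09}, and they contribute nothing to the explicit formulas of
\cite{JS11}. Keeping them would repeat some blocks, and so divide each $G_s(\gamma)$
by a positive integer. This would not affect the proof below, which uses only the
positivity of the $G_s(\gamma)$ once \eqref{eq-jump} is written down.
\end{rem}

\section{Laplace--Beltrami operator}
\label{sect-LB}

For $s\in\RM$, the Pearson--Bellissard form is defined on $\Ff$ by
\[
Q_s(f,g)=\frac12\int\TR\bigl(|D|^{-s}[D,\pi_\tau(f)]^*[D,\pi_\tau(g)]\bigr)\,d\nu(\tau),
\]
and $-\Delta_s$ is the self-adjoint operator associated with its closure. We do not
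assume that this closure exists.

Let us unfold the definition. Writing $(x,y)=\tau(\gamma)$, the block of
$[D,\pi_\tau(f)]$ at $\gamma$ is
$w(\gamma)^{-1}(f(x)-f(y))\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$.
It vanishes when $f\in\Ff_n$ and $|\gamma|\ge n$, so the trace is a finite sum.
The block at $\gamma$ contributes to $Q_s(f,g)$ the mean over $S_\gamma$ of
$w(\gamma)^{s-2}(f(x)-f(y))(g(x)-g(y))$. Adding these contributions and using
\eqref{eq-G},
\begin{equation}\label{eq-jump}
Q_s(f,g)=\frac12\iint_{x\ne y}
\frac{(f(x)-f(y))\,(g(x)-g(y))}{G_s(x\wedge y)}\,d\mu(x)\,d\mu(y),
\end{equation}
where the integrand takes finitely many values.

Put $h_\gamma=\chi_\gamma/\mu[\gamma]$. For $\gamma\in\Pb$ define
\[
E_\gamma=\Span\{h_{\gamma e}-h_{\gamma e'}:(e,e')\in\ext(\gamma)\},\qquad
k_\gamma(y)=\frac1{G_s(\gamma\wedge y)},\qquad
\lambda_\gamma=-\int k_\gamma\,d\mu<0 .
\]
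The path $\gamma\wedge y$ is either $\gamma$ or a prefix at which $y$ leaves $\gamma$.
It is thus branching, and $k_\gamma$ is a well-defined positive element of $\Ff$.

\begin{theo}\label{thm-main}
For every $s\in\RM$ the form $Q_s$ is closable, and the following hold.
\begin{enumerate}[(i)]
\item There is an orthogonal decomposition
$L^2(\partial\Bb,\mu)=\RM1\oplus\bigoplus_{\gamma\in\Pb}E_\gamma$, with
$\dim E_\gamma=n_\gamma-1$.
\item The operator $\Delta_s$ vanishes on $\RM1$, and acts on $E_\gamma$ as the scalar
\begin{equation}\label{eq-eval}
\lambda_\gamma=\sum_{k=0}^{|\gamma|-1}
\frac{\mu[\gamma_{k+1}]-\mu[\gamma_k]}{G_s(\gamma_k)}-\frac{\mu[\gamma]}{G_s(\gamma)}\,,
\end{equation}
where the terms with $\gamma_k$ non-branching are omitted.
\item The eigenvalue $0$ is simple, and the eigenspace of any $\lambda\neq0$ is the
closed sum of the $E_\gamma$ with $\lambda_\gamma=\lambda$. The spectrum is pure
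point, and equals the closure of $\{0\}\cup\{\lambda_\gamma:\gamma\in\Pb\}$.
\end{enumerate}
\end{theo}

The only computation needed is the following.

\begin{lemma}\label{lem-cut}
For $\gamma\in\Pb$, any edge $e$ extending $\gamma$, and $f\in\Ff$,
\[
Q_s(f,h_{\gamma e})=-\lambda_\gamma\sca{f}{h_{\gamma e}}-\sca{f}{k_\gamma}.
\]
\end{lemma}

\begin{proof}
Let $B=[\gamma e]$. Then
\begin{align*}
Q_s(f,\chi_{\gamma e})
&=\int_{x\in B}\int_{y\notin B}\bigl(f(x)-f(y)\bigr)\,k_\gamma(y)\,d\mu(y)\,d\mu(x)\\
&=\int_{x\in B}\int_{y\in\partial\Bb}\bigl(f(x)-f(y)\bigr)\,k_\gamma(y)\,d\mu(y)\,d\mu(x)
=-\lambda_\gamma\sca{f}{\chi_{\gamma e}}-\mu(B)\sca{f}{k_\gamma}.
\end{align*}
The first equality is \eqref{eq-jump}: the sets $B\times B^c$ and $B^c\times B$
contribute equally, and $x\wedge y=\gamma\wedge y$ on the former. The second adds the
integral over $B\times B$, which is zero because $k_\gamma$ is constant on $B$ and
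$f(x)-f(y)$ is antisymmetric. Now divide by $\mu(B)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The $h_{\gamma e}$ have disjoint supports and integral $1$. So $E_\gamma$ is the space
of functions in $\Ff_{|\gamma|+1}$ that are supported in $[\gamma]$ and have integral
zero, and its dimension is $n_\gamma-1$. A function of $\Ff_{n+1}$ is orthogonal to
$\Ff_n$ exactly when its integral over each cylinder of length $n$ is zero. Hence
\begin{equation}\label{eq-haar}
\Ff_0=\RM1,\qquad
\Ff_{n+1}=\Ff_n\oplus\bigoplus_{\gamma\in\Pi_n\cap\Pb}E_\gamma
\end{equation}
orthogonally, and (i) follows from the density of $\Ff$.

The last term in Lemma~\ref{lem-cut} does not depend on $e$. By subtraction,
\[
Q_s(f,g)=-\lambda_\gamma\sca fg\qquad(f\in\Ff,\ g\in E_\gamma),
\]
and clearly $Q_s(f,1)=0$. Take an orthonormal basis of each summand in (i). In the
resulting coordinates $L^2$ is $\ell^2$, the space $\Ff$ consists of the finitely
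supported sequences, and $Q_s(f,g)=\sum_j m_jf_jg_j$. Here $m_j=0$ for the constant
vector and $m_j=-\lambda_\gamma>0$ for a vector of $E_\gamma$. The same sum is a closed
form on $\{f\in\ell^2:\sum m_jf_j^2<\infty\}$, where the finitely supported sequences
are dense in the form norm. It is therefore the closure of $Q_s$, and $\Delta_s$ is
multiplication by $-m_j$ on $\{f\in\ell^2:\sum m_j^2f_j^2<\infty\}$.

This gives (ii) and (iii). Formula \eqref{eq-eval} is $-\int k_\gamma\,d\mu$ written
out, since $\gamma\wedge y$ equals $\gamma_k$ on $[\gamma_k]\setminus[\gamma_{k+1}]$ and
$\gamma$ on $[\gamma]$.
\end{proof}

\begin{rem}
Theorem~\ref{thm-main} contains all of \cite[Theorem~4.3]{JS11}. The space called
$E_0$ there is our $E_\circ$, with eigenvalue $-1/G_s(\circ)$; the minus sign is missing
in the arXiv version. Different paths may have the same eigenvalue
(Section~\ref{ssect-TM}), which accounts for the wording of (iii). The proof also shows
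that $\Delta_s$ is essentially self-adjoint on $\Ff$.
\end{rem}

\section{Stationary diagrams and applications}
\label{sect-stat}

Suppose now that all the $\Vv_n$, $n\ge1$, are copies of one finite set, and that the
edges from $\Vv_n$ to $\Vv_{n+1}$ are counted by a fixed primitive matrix $A$ with
Perron--Frobenius eigenvalue $\Lambda>1$. We write $a\asymp b$ when $a/b$ lies between
two positive constants that depend only on the weighted diagram and on $s$. We assume
that $w(\gamma)\asymp\Lambda^{-|\gamma|/d}$ for some $d>0$, and that $\mu$ is given by
\eqref{eq-dix}. This covers the diagrams that \cite{JS11} associates with substitution
tilings of $\RM^d$. Put $\Lambda_s=\Lambda^{(d+2-s)/d}$.

\subsection{Size of the eigenvalues}

\begin{lemma}\label{lem-size}
We have $\Card\Pi_n\asymp\Lambda^n$, $s_0=d$ and $\mu[\gamma]\asymp\Lambda^{-|\gamma|}$.
There are constants $c,C>0$ such that, for all $\gamma\in\Pb$,
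\[
c\,\Lambda_s^{|\gamma|}\le|\lambda_\gamma|\le C\sum_{k=0}^{|\gamma|}\Lambda_s^k .
\]
In particular $\Delta_s$ is bounded if $s>d+2$.
\end{lemma}

\begin{proof}
Comparing the vector $(1,\dots,1)$ with a positive eigenvector of $A$ shows that the row
sums of $A^k$ are $\asymp\Lambda^k$. So every path has $\asymp\Lambda^k$ extensions by
$k$ edges. This gives the size of $\Pi_n$ and, uniformly for $0<\sigma\le d+1$,
\[
\zeta_\gamma(\sigma)\asymp\Lambda^{-|\gamma|\sigma/d}\sum_{k\ge0}\Lambda^{k(1-\sigma/d)} .
\]
Thus $s_0=d$, and \eqref{eq-dix} yields $\mu[\gamma]\asymp\Lambda^{-|\gamma|}$. The
$n_\eta$ are bounded, so \eqref{eq-G} gives $\mu[\eta]/G_s(\eta)\asymp\Lambda_s^{|\eta|}$
for $\eta\in\Pb$. All the terms of \eqref{eq-eval} are negative. The last one gives the
lower bound, and the $k$-th has modulus at most $\mu[\gamma_k]/G_s(\gamma_k)$, which
gives the upper bound.
\end{proof}

\subsection{Weyl asymptotics}

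Let $s<d+2$ and $\delta=d/(d+2-s)$, so that $\Lambda_s>1$ and $\Lambda_s^\delta=\Lambda$.
For $s=d$ we have $\delta=d/2$. Let $\Nn_s(\lambda)$ count, with multiplicity, the
eigenvalues of $\Delta_s$ of modulus at most $\lambda$.

\begin{theo}\label{thm-weyl}
For $\lambda\ge0$, we have $\Nn_s(\lambda)\asymp1+\lambda^\delta$.
\end{theo}

\begin{proof}
By Lemma~\ref{lem-size} there is an integer $m\ge0$ with
$\Lambda_s^{|\gamma|-m}\le|\lambda_\gamma|\le\Lambda_s^{|\gamma|+m}$ for all
$\gamma\in\Pb$. If $n\ge m$ and $\Lambda_s^n\le\lambda<\Lambda_s^{n+1}$, then
\eqref{eq-haar} gives
\[
\dim\Ff_{n-m}\le\Nn_s(\lambda)\le\dim\Ff_{n+m+1}.
\]
Since $\dim\Ff_k=\Card\Pi_k$, both sides are $\asymp\Lambda^n\asymp\lambda^\delta$.
For $\lambda<\Lambda_s^m$ we have $1\le\Nn_s(\lambda)\le\Nn_s(\Lambda_s^m)$.
\end{proof}

\subsection{Seeley equivalent}

\begin{theo}\label{thm-seeley}
For $s<d+2$ and $t>0$, we have $\TR(e^{t\Delta_s})\asymp1+t^{-\delta}$.
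\end{theo}

\begin{proof}
Summing $e^{-tm_j}=\int_{tm_j}^\infty e^{-u}\,du$ over the eigenvalues $-m_j$ gives
$\TR(e^{t\Delta_s})=\int_0^\infty e^{-u}\Nn_s(u/t)\,du$. Apply Theorem~\ref{thm-weyl}.
\end{proof}

\section{Examples}

We revisit two examples of \cite{JS11}, with $s=d=1$.

\subsection{The Fibonacci diagram}

Each level has two vertices $a$ and $b$, the edges are $a\to a$, $a\to b$, $b\to a$, and
the root behaves like $a$. Let $\phi$ be the golden mean and $w(\gamma)=\phi^{-|\gamma|}$.
A path of length $n$ has measure $\phi^{-n}$ if it ends at $a$, and $\phi^{-n-1}$ if it
ends at $b$. Only the former are branching. For them $G_1(\gamma)=\phi^{-3n-3}$, and
$E_\gamma$ is spanned by $\chi_{\gamma a}-\phi\chi_{\gamma b}$. For instance $k_{ba}$
equals $\phi^3$ on $[a]$ and $\phi^9$ on $[b]=[ba]$, so that
$\lambda_{ba}=-\phi^2-\phi^7$.

\subsection{The Thue--Morse diagram}
\label{ssect-TM}

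Every path has two extensions, and $w(\gamma)=\mu[\gamma]=2^{-|\gamma|}$. Hence
$G_1(\gamma)=8^{-|\gamma|}/4$, and all the paths of length $n$ give the same eigenvalue
\[
-\sum_{k=0}^{n-1}2\cdot4^k-4^{n+1}=-\tfrac23\,(7\cdot4^n-1).
\]
Its multiplicity is $2^n$, in agreement with \cite{JS11}.

\begin{thebibliography}{9}

\bibitem{BGPW14}
A.~Bendikov, A.~Grigor'yan, Ch.~Pittet and W.~Woess,
\emph{Isotropic Markov semigroups on ultra-metric spaces},
Russian Math. Surveys \textbf{69} (2014), 589--680; arXiv:1304.6271.

\bibitem{BK14}
A.~Bendikov and P.~Krupski,
\emph{On the spectrum of the hierarchical Laplacian},
Potential Anal. \textbf{41} (2014), 1247--1266; arXiv:1308.4883.

\bibitem{JS11}
A.~Julien and J.~Savinien,
\emph{Transverse Laplacians for substitution tilings},
Comm. Math. Phys. \textbf{301} (2011), 285--318; arXiv:0908.1095.
Theorem numbers refer to the arXiv version.

\bibitem{KK05}
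A.~Yu.~Khrennikov and S.~V.~Kozyrev,
\emph{Pseudodifferential operators on ultrametric spaces and ultrametric wavelets},
Izv. Math. \textbf{69} (2005), 989--1003; arXiv:math-ph/0412062.

\bibitem{Kig10}
J.~Kigami,
\emph{Dirichlet forms and associated heat kernels on the Cantor set induced by random
walks on trees}, Adv. Math. \textbf{225} (2010), 2674--2730.

\bibitem{Koz04}
S.~V.~Kozyrev,
\emph{Ultrametric pseudodifferential operators and wavelets for the case of non
homogeneous measure}, arXiv:math-ph/0412082.

\bibitem{PB09}
J.~Pearson and J.~Bellissard,
\emph{Noncommutative Riemannian geometry and diffusion on ultrametric Cantor sets},
J. Noncommut. Geom. \textbf{3} (2009), 447--480; arXiv:0802.1336.

\bibitem{Tre25}
R.~Trevi\~no,
\emph{Non-local Dirichlet forms, Gibbs measures, and a cohomological Dirichlet principle
for Cantor sets}, arXiv:2510.22742.

\bibitem{Woe26}
W.~Woess,
\emph{Diffusion on homogeneous ultrametric spaces: the contributions of Alessandro
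Fig\`a-Talamanca}, arXiv:2601.02809.

\end{thebibliography}

\end{document}
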